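\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Ab}{{\bf A}}
\newcommand{\Db}{{\bf D}}
\newcommand{\Fb}{{\bf F}}
\newcommand{\Ib}{{\bf I}}
\newcommand{\Jb}{{\bf J}}
\newcommand{\M}{{\bf M}}
\newcommand{\Nb}{{\bf N}}
\newcommand{\Xb}{{\bf X}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\eps}{\varepsilon}
\let\phi=\varphi

\DeclareMathOperator{\FI}{FI}
\DeclareMathOperator{\OI}{OI}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\lc}{lc}
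\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{prop}[thm]{\bf Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{\bf Definition}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ex}[thm]{\bf Example}

\title[Noetherian $\FI$-algebras and pointed curves]{Noetherian $\FI$-algebras and a Hilbert basis theorem for moduli of pointed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nagel and R\"omer conjectured that finitely generated modules over a noetherian $\FI$- or $\OI$-algebra are noetherian. We disprove this in both settings. There are counterexamples among standard graded algebras, among finitely presented algebras, and among algebras of principal ideal domains. We then extend their basis theorem from polynomial rings to the moduli stacks of stable pointed curves and to the Fulton--MacPherson configuration spaces: every finitely generated $\FI$-module of sheaves on these spaces is noetherian. In particular, for fixed genus, every closed condition on stable pointed curves that survives forgetting points can be tested, scheme-theoretically, on a bounded number of points. As an application, we show that tensor products of noetherian algebras need not be noetherian, even for finitely generated domains all of whose finitely generated modules are noetherian.
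\end{abstract}

\maketitle


\section{Introduction}

An $\FI$-algebra over a noetherian ring $K$ is a functor $\Ab$ from finite sets and injections to commutative $K$-algebras. Replacing injections by increasing maps of ordered sets gives $\OI$-algebras. Nagel and R\"omer \cite{NR} introduced modules over such algebras. Their main result says that finitely generated modules are noetherian if $\Ab_n$ is the polynomial ring in the entries of a $c \times n$ matrix. It contains both the noetherianity of $\FI$-modules over $K$ (see \cite{CEFN}) and the finite generation of symmetric ideals (see \cite{AH, Co, HS}), and it implies that syzygies stabilize.

This left open how far the theory reaches. Nagel and R\"omer conjectured that only the ideals matter: if all ideals of $\Ab$ are finitely generated, then all finitely generated $\Ab$-modules should be noetherian \cite[Conjecture 6.20]{NR}. They also asked whether tensor products of noetherian algebras are noetherian \cite[Remark 4.9]{NR}. In this paper we settle both problems, and we prove the basis theorem for a new kind of coefficients.

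The conjecture is false for $\FI$-algebras as well as for $\OI$-algebras. Over every field there is a noetherian standard graded algebra whose graded maximal ideal is not finitely presented (see Theorem~\ref{thm:graded}). Thus, stabilization of syzygies fails too. We also give explicit noetherian algebras over which already the free module with one generator of width one is not noetherian. They can be chosen to be finitely presented, or to consist of principal ideal domains (see Theorem~\ref{thm:explicit}). It follows that adjoining variables $x_1,\ldots,x_n$ to $\Ab_n$ can destroy noetherianity.

So the noetherianity of modules has to be proved for the coefficients at hand. In geometric terms, the theorem of Nagel and R\"omer concerns sheaves on the spaces $(\AAA^c)^n$ of $n$-tuples of points, together with the maps that forget points. Our main positive result is that it remains true for the moduli stacks $\Mbar_{g,n}$ of stable curves of any fixed genus, over any noetherian ring, and for the Fulton--MacPherson spaces $Y[n]$ of any smooth variety (see Theorem~\ref{thm:main}). One may also multiply these spaces by $Z^n$ for any scheme $Z$ of finite type. As a consequence, a family of closed substacks of the $\Mbar_{g,n}$ that is compatible with the forgetful maps is eventually cut out by pulling back a single one of its members, and syzygy sheaves stabilize (see Corollary~\ref{cor:main}).

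These coefficients behave differently from polynomial rings. Removing suitable divisors from the spaces $\Mbar_{0,n}$ produces a finitely generated $\FI$-algebra of smooth domains. All its finitely generated modules are noetherian, but its tensor square is not a noetherian algebra. The same happens for a standard graded toric $\OI$-algebra (see Theorems~\ref{thm:tensor-FI} and \ref{thm:tensor-OI}).

The idea of the proof of Theorem~\ref{thm:main} is to take leading terms along the boundary strata, which are indexed by trees. When points are forgotten, the parameter that smooths a node pulls back to the \emph{product} of the parameters along a path. Divisibility of monomials therefore becomes embedding of trees subject to Friedman's gap condition. This is a well-quasi-order by a theorem of K\v{r}\'{\i}\v{z} \cite{Kr}, which here takes over the role of Higman's lemma.

Let us indicate the closest earlier work. Our Gr\"obner basis argument follows \cite{AH, NR, SS}. Barter \cite{Ba} used Kruskal's theorem to prove noetherianity for representations of a category of trees. Polynomial rings indexed by trees, cographs and other structures are treated in \cite{GL, LS, MNR}; see also \cite{AS} for a criterion with constant coefficients. In these polynomial rings the transition maps send variables to variables. Tosteson \cite{To} proved a finiteness theorem of a different nature for the homology of $\Mbar_{g,n}$. The proof of Theorem~\ref{thm:graded} starts like the classical proof of I.~S.~Cohen's theorem on prime ideals. Theorem~\ref{thm:explicit} rests on the well-known fact that unions of paths are well-quasi-ordered, whereas labelled paths are not; the study of this distinction goes back to Pouzet \cite{Po}.

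The paper is structured as follows. Section~\ref{sec:spaces} introduces modules over $\FI$-spaces. The counterexamples to the conjecture are given in Section~\ref{sec:counter}, which is independent of the later sections. Section~\ref{sec:orders} contains the combinatorics of trees, and Section~\ref{sec:groebner} turns it into a criterion for noetherianity. In Section~\ref{sec:curves} we apply the criterion to stable curves and configuration spaces. Tensor products are the subject of Section~\ref{sec:tensor}.


\section{$\FI$-spaces and their Modules}
\label{sec:spaces}

Throughout, $K$ is a non-zero commutative noetherian ring, and $[n] = \{1,\ldots,n\}$. We use the terminology of \cite{NR} and refer to the index $n$ as the \emph{width}. The free module $\Fb^d$ over an $\FI$- or $\OI$-algebra $\Ab$ is given by
\[
\Fb^d_n = \bigoplus_{\pi \in \Hom([d],[n])} \Ab_n e_\pi .
\]
The polynomial algebra $\Xb^d$ is given by $\Xb^d_n = K[x_\pi : \pi \in \Hom([d],[n])]$. An algebra is \emph{noetherian} if all its ideals are finitely generated.

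\begin{defn}
\
\begin{enumerate}
\item An \emph{$\FI$-space} $X$ consists of Deligne--Mumford stacks $X_n$ of finite type over $K$ and of morphisms $p_\eps \colon X_n \to X_m$, one for each injection $\eps \colon [m] \to [n]$, that form a contravariant (pseudo)functor.

\item A \emph{module} $\M$ over $X$ consists of quasi-coherent sheaves $\M_n$ on $X_n$ and of maps $p_\eps^* \M_m \to \M_n$ that are compatible with identities and composition.

\item $\M$ is \emph{finitely generated} if all $\M_n$ are coherent and there is an integer $d$ such that every $\M_n$ is the sum of the images of the sheaves $p_\eps^* \M_m$ with $m \le d$. It is \emph{noetherian} if all its submodules are finitely generated.
\end{enumerate}
\end{defn}

If $X_n = \Spec \Ab_n$, these are the notions of \cite{NR}. A finitely generated module is noetherian as soon as its submodules satisfy the ascending chain condition.

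\begin{ex}
\label{ex:spaces}
\
\begin{enumerate}
\item A scheme $Z$ of finite type over $K$ defines an $\FI$-space $Z^\bullet = (Z^n)_n$.

\item Fix $g, r \ge 0$ with $2g-2+r > 0$. The stacks $\Mbar_{g,r+n}$ of stable curves over $K$ form an $\FI$-space $\Mbar_{g,r+\bullet}$. The map $p_\eps$ keeps the first $r$ marked points and those indexed by the image of $\eps$, forgets the others, and stabilizes (see \cite{Kn}).

\item If $Y$ is a smooth variety of positive dimension over an algebraically closed field, then the spaces $Y[n]$ of Fulton and MacPherson \cite{FM} form an $\FI$-space $Y[\bullet]$.

\item Products of $\FI$-spaces are taken width by width. An \emph{open subspace} of $X$ is a family of open substacks of the $X_n$ that are mapped to each other by all $p_\eps$. \emph{Closed subspaces} are defined analogously. They correspond to submodules of $(\Oc_{X_n})_n$.
\end{enumerate}
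\end{ex}


\section{Noetherian Algebras with Non-noetherian Modules}
\label{sec:counter}

All results in this section hold for $\FI$-algebras and for $\OI$-algebras. We begin with the graded case.

\begin{thm}
\label{thm:graded}
Let $K$ be a field. There is a noetherian standard graded quotient $\Ab$ of $\Xb^2$ such that the kernel of
\[
\Fb^2 \to \Ab, \quad e_\pi \mapsto x_\pi,
\]
is not finitely generated. In particular, $\Fb^2$ is not noetherian.
\end{thm}

\begin{proof}
Put $\Xb = \Xb^2$, and let $\mm$ be the ideal generated by the variables. The monomials $x_{1,2} x_{2,3} \cdots x_{l-1,l} x_{1,l}$ with $l \ge 3$ generate a graded ideal that is not finitely generated, because a cycle contains no shorter cycle (see \cite[Proposition 4.8]{NR}). The union of a chain of ideals that are not finitely generated is again not finitely generated. By Zorn's lemma, there is a graded ideal $\Ib$ that is maximal with this property. If $\Ib_n = \Xb_n$ for some $n$, then $\Ib$ is generated by the finitely generated ideals $\Ib_0,\ldots,\Ib_n$, which is impossible. Hence $\Ib \subseteq \mm$. Set $\Ab = \Xb/\Ib$.

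By maximality, all graded ideals of $\Ab$ are finitely generated. If $\Jb$ is any ideal of $\Ab$, then the top degree forms of its elements span a graded ideal. It is generated by the top degree forms of finitely many elements of $\Jb$, and these elements generate $\Jb$ by induction on the degree. Thus, $\Ab$ is noetherian.

Let $\Nb$ be the kernel in question. Lifting coefficients to $\Xb$ gives a well-defined surjection
\[
\Nb \to \Ib/\mm\Ib, \quad \sum \overline{f}_\pi e_\pi \mapsto \sum f_\pi x_\pi .
\]
If $\Nb$ were finitely generated, then $\Ib = \Ib' + \mm \Ib$ for some finitely generated graded ideal $\Ib' \subseteq \Ib$. Nakayama's lemma, applied in each width, would give $\Ib = \Ib'$, a contradiction.
\end{proof}

By Schanuel's lemma, the $\Ab$-module $K$ has no resolution by finitely generated free modules. So the conclusion of \cite[Theorem 7.1]{NR} fails over $\Ab$.

We now turn to explicit examples. Recall that a quasi-order is a \emph{well-quasi-order} if every infinite sequence has an infinite weakly increasing subsequence. Equivalently, every infinite sequence $(q_i)$ has terms $q_i \le q_j$ with $i<j$.

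\begin{defn}
\label{def:paths}
A \emph{path system} of width $n$ is a directed graph on $\{0\} \cup [n]$ that is a disjoint union of directed paths and has no edge ending at $0$. Let $\Omega_n$ be one of the following sets:
\begin{itemize}
\item[(a)] all path systems;
\item[(b)] all path systems together with a total order on $\{0\} \cup [n]$, with least element $0$, such that each edge joins an element to its successor;
\item[(c)] all path systems whose edges have the form $i \to i+1$.
\end{itemize}
We work with $\FI$ in cases (a) and (b), and with $\OI$ in case (c). Extend a morphism $\eps \colon [m] \to [n]$ by $\eps(0) = 0$. Passing to the induced subgraph and order defines a map $\Omega_n \to \Omega_m$, $\omega \mapsto \omega|_\eps$. We write $\omega \le \omega'$ if $\omega = \omega'|_\eps$ for some $\eps$.
\end{defn}

\begin{lem}
\label{lem:paths}
In each case, $\le$ is a well-quasi-order on $\coprod_n \Omega_n$.
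\end{lem}

\begin{proof}
List the lengths $(l_0, l_1,\ldots,l_k)$ of the paths of $\omega$, starting with the path through $0$ and following the order if there is one. Suppose that $l_0 \le l'_0$ and that $(l_1,\ldots,l_k)$ is dominated by a subsequence of $(l'_1,\ldots,l'_{k'})$. Mapping each path onto an initial segment of its partner shows $\omega \le \omega'$. Now apply Higman's lemma \cite{Hi}.
\end{proof}

\begin{lem}
\label{lem:path-algebra}
Let $\nn$ be a maximal ideal of $K$, and let $\Ab$ be an algebra over $K$. Suppose there are $K$-algebras $R_\omega$ and compatible homomorphisms $\Ab_n \to R_\omega$ and $R_{\omega|_\eps} \to R_\omega$, for $\omega \in \Omega_n$, with the following properties:
\begin{enumerate}
\item $\fa \mapsto \fa R_\omega$ is an order isomorphism from the ideals of $K$ to those of $R_\omega$;
\item ideals of $\Ab_n$ satisfy $I \subseteq J$ if $I R_\omega \subseteq J R_\omega$ for all $\omega \in \Omega_n$;
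\item for any choice of $\fa_\omega \in \{\nn, K\}$ there is an ideal $I$ of $\Ab_n$ with $I R_\omega = \fa_\omega R_\omega$ for all $\omega \in \Omega_n$.
\end{enumerate}
Then $\Ab$ is noetherian, but the $\Ab$-module $\Fb^1$ is not.
\end{lem}

\begin{proof}
An ideal $\Ib$ of $\Ab$ is determined by the ideals $\fa(\omega)$ of $K$ with $\Ib_n R_\omega = \fa(\omega) R_\omega$. Moreover, $\omega \le \omega'$ implies $\fa(\omega) \subseteq \fa(\omega')$. Suppose that $\Ab$ has a strictly increasing chain of ideals, with associated functions $\fa_1, \fa_2, \ldots$. Choose $\omega_j$ with $\fa_j(\omega_j) \ne \fa_{j+1}(\omega_j)$. By Lemma~\ref{lem:paths}, there are $j_1 < j_2 < \cdots$ with $\omega_{j_1} \le \omega_{j_2} \le \cdots$. For all $k$ we get
\[
\fa_{j_k}(\omega_{j_k}) \subsetneq \fa_{j_k+1}(\omega_{j_k}) \subseteq \fa_{j_{k+1}}(\omega_{j_{k+1}}).
\]
This is impossible because $K$ is noetherian.

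For $\omega \in \Omega_n$ and $i \in [n]$, let $\delta(\omega,i)$ be the length of the path from $0$ to $i$, or $\infty$ if there is none. If $\delta(\omega|_\eps, i)$ is finite, then it equals $\delta(\omega, \eps(i))$. Let $I^l_{n,i}$ be the ideal of $\Ab_n$ that extends to $R_\omega$ if $\delta(\omega,i) \le l$, and to $\nn R_\omega$ otherwise. By the second property, $\eps$ maps $I^l_{m,i}$ into $I^l_{n,\eps(i)}$. Hence $\Nb^l_n = \bigoplus_i I^l_{n,i} e_i$ defines a submodule of $\Fb^1$. The path $0 \to 1 \to \cdots \to l+1$ shows that $\Nb^l \subsetneq \Nb^{l+1}$.
\end{proof}

\begin{thm}
\label{thm:explicit}
There are noetherian algebras $\Ab$ for which $\Fb^1$ is not noetherian in each of the following classes:
\begin{enumerate}
\item finitely presented algebras over any given noetherian ring $K \ne 0$;
\item algebras over a discrete valuation ring such that all $\Ab_n$ are principal ideal domains and all transition maps are injective.
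\end{enumerate}
\end{thm}

\begin{proof}
For the first class, use case (b) or (c) of Definition~\ref{def:paths}. Let $\Ab_n$ be the ring of functions $\Omega_n \to K$. Lemma~\ref{lem:path-algebra} applies with $R_\omega = K$. The ring $\Ab_n$ is generated by the idempotents that record whether $i \to j$ is an edge and whether $i$ precedes $j$. Apart from idempotency, the relations among them are generated by the indicator functions of the configurations that violate the definition of $\Omega_n$. Each violation is witnessed by at most three elements of $[n]$. Thus, $\Ab$ is finitely presented.

For the second class, use case (a) or (c). Fix a field $k$ and put $L_n = k(z, y_0,\ldots,y_n, x_1,\ldots,x_n)$. Morphisms act on the indices. For $\omega \in \Omega_n$ and $j \in [n]$, set
\[
w_j = \begin{cases} (x_j - y_i)/z & \text{if $\omega$ has an edge } i \to j, \\ x_j & \text{if no edge ends at } j. \end{cases}
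\]
Let $R_\omega$ be the localization of the polynomial ring $k[z,y_0,\ldots,y_n,w_1,\ldots,w_n]$ at the prime $(z)$. It is a discrete valuation ring of $L_n$ with uniformizer $z$. These rings are pairwise distinct, since $x_j - y_i$ is a non-unit exactly if $i \to j$ is an edge. By \cite[Theorem 12.2]{Ma}, the intersection $\Ab_n = \bigcap_{\omega \in \Omega_n} R_\omega$ is a principal ideal domain, and its localizations at maximal ideals are the rings $R_\omega$.

A morphism $\eps$ maps the variable $w_j$ of $\omega|_\eps$ to $w_{\eps(j)}$, unless $\omega$ has an edge $i \to \eps(j)$ with $i$ outside the image of $\eps$. In that case it maps $w_j$ to $y_i + z w_{\eps(j)}$. At most one edge starts at $i$. Hence, modulo $z$, distinct variables go to distinct variables, and $\eps$ maps $R_{\omega|_\eps}$ into $R_\omega$. So $\Ab$ is an algebra over the discrete valuation ring $K = \Ab_0$, and Lemma~\ref{lem:path-algebra} applies.
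\end{proof}

\begin{cor}
For the algebras in Theorem~\ref{thm:explicit}, the algebra $\Ab \otimes_K \Xb^1$ is not noetherian.
\end{cor}

\begin{proof}
If $\Jb$ is the ideal generated by the new variables, then $\Jb/\Jb^2 \cong \Fb^1$.
\end{proof}

\begin{rem}
These constructions do not give a counterexample that is finitely generated and consists of domains at the same time. We do not know whether one exists.
\end{rem}


\section{Well-quasi-orders}
\label{sec:orders}

The following theorem is the combinatorial input for the rest of the paper. The \emph{meet} of two vertices of a rooted tree is their last common ancestor.

\begin{thm}[K\v{r}\'{\i}\v{z} \cite{Kr}; see also \cite{Ni}]
\label{thm:Kriz}
Let $Q$ be a well-quasi-ordered set. Consider finite rooted trees whose vertices are labelled by elements of $Q$ and whose edges are labelled by ordinals. In every infinite sequence of such trees there is an injection $\phi$ from the vertices of one tree to the vertices of a later tree such that:
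\begin{enumerate}
\item $\phi$ preserves meets;
\item the label of each vertex $v$ is at most the label of $\phi(v)$;
\item the label of each edge $vw$ is at most the label of every edge on the path from $\phi(v)$ to $\phi(w)$.
\end{enumerate}
\end{thm}

We need a planar variant. Fix an integer $s \ge 0$.

\begin{defn}
\
\begin{enumerate}
\item A \emph{tree of width $n$} is a finite rooted tree $T$ with a total order on the children of each vertex, subject to two conditions. Each vertex other than the root is either a \emph{leaf}, with no children, or an \emph{inner vertex}, with at least two. The leaves consist of $s$ \emph{special leaves} $*_1,\ldots,*_s$, which lie in distinct branches at the root, and of $n$ \emph{ordinary leaves}, which are numbered $1,\ldots,n$ from left to right.

\item We order the set $E(T)$ of edges depth-first: $e < f$ if $e$ lies between the root and $f$, or to the left of $f$. The ordered set $S(T)$ of \emph{sites} consists of the edges, followed by the ordinary leaves.

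\item Let $\eps \colon [m] \to [n]$ be increasing. Take the union of the paths from the root to the special leaves and to the leaves in the image of $\eps$, and suppress all non-root vertices with exactly one child. The result is a tree $T|_\eps$ of width $m$.
\end{enumerate}
\end{defn}

There are only finitely many trees of each width. An edge $e$ of $T|_\eps$ corresponds to a path $\eps[e]$ in $T$, and these paths are edge-disjoint. Let $\eps(e)$ be the edge of $\eps[e]$ closest to the root. It is the least edge of $\eps[e]$. This extends $\eps$ to an order-preserving injection $S(T|_\eps) \to S(T)$, compatibly with composition.

\begin{defn}
A \emph{weight} on $T$ is a function $a \colon E(T) \to \N_0$. For a weight $a$ on $T|_\eps$, let $\eps_* a$ be the weight on $T$ that equals $a(e)$ on each path $\eps[e]$ and is zero elsewhere. A \emph{morphism} $(T,a) \to (T',a')$ of weighted trees is an increasing map $\eps$ such that $T = T'|_\eps$ and $\eps_* a \le a'$ on every edge.
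\end{defn}

We also compare weights lexicographically: $a \prec b$ means that $a(e) < b(e)$ for the least edge $e$ on which they differ. In this case $\eps(e)$ is the least edge on which $\eps_* a$ and $\eps_* b$ differ. Therefore,
\begin{equation}
\label{eq:lex}
a \prec b \quad \text{implies} \quad \eps_* a \prec \eps_* b .
\end{equation}

\begin{prop}
\label{prop:wqo}
Let $Q$ be a well-quasi-ordered set. Consider triples $(T,a,q)$, where $(T,a)$ is a weighted tree and $q \colon S(T) \to Q$. Write $(T,a,q) \le (T',a',q')$ if there is a morphism $\eps \colon (T,a) \to (T',a')$ with $q(p) \le q'(\eps(p))$ for all $p \in S(T)$. This is a well-quasi-order.
\end{prop}

\begin{proof}
We encode a triple as a tree as in Theorem~\ref{thm:Kriz}. Let $v$ be a vertex of $T$ with children $w_1 < \cdots < w_k$, where $k \ge 0$. Replace $v$ by a path $v^0, v^1, \ldots, v^{k+1}$, its \emph{spine}, and label the edges of the spine by the first infinite ordinal. For $i \in [k]$, join $v^i$ to $w_i^0$ by an edge with label $a(vw_i)$.

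The vertex labels lie in the disjoint union of two copies of $Q$ and a finite antichain. For $i \in [k]$, label $v^i$ by $q(vw_i)$ in the first copy. If $v$ is an ordinary leaf, label $v^0$ by $q(v)$ in the second copy. Otherwise, label $v^0$ by ``root'', ``inner'' or ``$*_j$'' according to the type of $v$. Label $v^{k+1}$ by ``end''.

Let $\phi$ be a map as in Theorem~\ref{thm:Kriz} between the encodings of $(T,a,q)$ and $(T',a',q')$. Only spine edges have infinite labels. So $\phi$ maps the spine of $v$ into the spine of a single vertex $\psi(v)$. The vertex labels force $\phi(v^0) = \psi(v)^0$, and they show that $\psi$ preserves the type of a vertex. Furthermore, for $i \in [k]$ we have $\phi(v^i) = \psi(v)^{j(i)}$, where $j(1) < \cdots < j(k)$ index children of $\psi(v)$.

The vertex $v^i$ is the meet of $v^{i+1}$ and $w_i^0$, and $\phi(v^{i+1})$ lies further along the spine than $\phi(v^i)$. Hence the path from $\phi(v^i)$ to $\phi(w_i^0)$ leaves the spine at once. This means that the path from $\psi(v)$ to $\psi(w_i)$ in $T'$ starts with the $j(i)$-th edge at $\psi(v)$. This edge has label at least $q(vw_i)$, and all edges of the path have weight at least $a(vw_i)$. Thus, the restriction $\eps$ of $\psi$ to the ordinary leaves is increasing, satisfies $T = T'|_\eps$, and is the required morphism.
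\end{proof}


\section{Gr\"obner Bases along Trees}
\label{sec:groebner}

Fix integers $s, c, d, h \ge 0$ and a noetherian ring $K'$. For a tree $T$ of width $n$, set
\[
P_T = K'[x_{i,p} : i \in [c],\ p \in S(T)].
\]
Let $F_T$ be the free $P_T$-module with basis $e_{\pi,j}$, where $j \in [h]$ and $\pi \colon [m] \to [n]$ is increasing with $m \le d$. If $T = T'|_\eps$, then $x_{i,p} \mapsto x_{i,\eps(p)}$ and $e_{\pi,j} \mapsto e_{\eps \circ \pi, j}$ define maps $P_T \to P_{T'}$ and $F_T \to F_{T'}$. We denote them by $\eps$ as well.

\begin{defn}
A \emph{tree submodule} is a family of $P_T$-submodules $L_{T,a} \subseteq F_T$, one for each weighted tree, such that $\eps(L_{T,a}) \subseteq L_{T',a'}$ for every morphism $\eps \colon (T,a) \to (T',a')$.
\end{defn}

\begin{prop}
\label{prop:acc}
Tree submodules satisfy the ascending chain condition.
\end{prop}

\begin{proof}
Order the monomials $x^u e_{\pi,j}$ of $F_T$ by comparing first $j$, then the length $m$ of $\pi$, then $\pi$ lexicographically, and finally $u$ lexicographically. Here the variables are ordered first by their site and then by their index $i$. This is a well-order. It is preserved by multiplication with monomials and by all maps $\eps$.

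Suppose $L^1 \subsetneq L^2 \subsetneq \cdots$ is a chain of tree submodules. For each $l$ choose a weighted tree $(T_l,a_l)$ at which $L^l$ and $L^{l+1}$ differ. Choose $f_l \in L^{l+1}_{T_l,a_l} \setminus L^l_{T_l,a_l}$ with the least possible leading monomial $\mu_l = x^u e_{\pi,j}$. Label each site $p$ of $T_l$ by the exponent vector $(u_{1,p},\ldots,u_{c,p}) \in \N_0^c$ and by the information whether $p$ is a leaf in the image of $\pi$. These labels are well-quasi-ordered by Dickson's lemma, where the second entries are compared by equality.

By Proposition~\ref{prop:wqo}, there are indices $l_1 < l_2 < \cdots$ along which $j$ and $m$ are constant and the labelled trees increase. As $K'$ is noetherian, the leading coefficient of some $f_{l_k}$ is a $K'$-linear combination of the leading coefficients of $f_{l_1},\ldots,f_{l_{k-1}}$, say with coefficients $\gamma_i$. For each $i<k$ there is a morphism $\eps_i \colon (T_{l_i},a_{l_i}) \to (T_{l_k},a_{l_k})$ and a monomial $\nu_i$ with $\mu_{l_k} = \nu_i \, \eps_i(\mu_{l_i})$. Then
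\[
f_{l_k} - \sum_{i<k} \gamma_i \, \nu_i \, \eps_i (f_{l_i})
\]
lies in $L^{l_k+1}$ but not in $L^{l_k}$, and its leading monomial is less than $\mu_{l_k}$. This contradicts the choice of $f_{l_k}$.
\end{proof}

The next lemma allows us to recover a submodule from data on a stratum. Let $R$ be a noetherian local ring, and let $t_1,\ldots,t_k$ be elements of its maximal ideal. They may be zero. For $a \in \N_0^k$, denote by $\ft^{\succ a}$ and $\ft^{\succeq a}$ the ideals generated by the monomials $t^b$ with $b \succ a$ and $b \succeq a$, respectively, in the lexicographic order. For a submodule $N$ of a finitely generated $R$-module $M$, define the module of \emph{leading coefficients}
\[
\lc_a (N) = \{ f \in M : t^a f \in N + \ft^{\succ a} M \}.
\]
It contains $(t_1,\ldots,t_k) M$ and depends only on the ideals $(t_i)$.

\begin{lem}
\label{lem:lc}
If $N \subseteq N' \subseteq M$ and $\lc_a(N) = \lc_a(N')$ for all $a$, then $N = N'$.
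\end{lem}

\begin{proof}
The case $k=0$ is clear. Let $k \ge 1$, and suppose $N \ne N'$. Since $\ft^{\succ (l,0,\ldots,0)} \subseteq (t_1^l)$, Krull's intersection theorem gives some $a$ with $N' \not\subseteq N + \ft^{\succ a} M$. Take the least such $a$.

We claim that $N' \subseteq N + \ft^{\succeq a} M$. This is clear if $a = 0$. Otherwise, let $a_j$ be the last non-zero entry of $a$. If $j = k$, the claim follows from minimality, applied to the predecessor of $a$. If $j<k$, then $b = (a_1,\ldots,a_{j-1},a_j-1,l,0,\ldots,0)$ satisfies $b \prec a$ and $\ft^{\succ b} \subseteq \ft^{\succeq a} + (t_{j+1}^l)$ for every $l$. Thus, the claim follows from minimality and Krull's theorem.

By the claim, each $f' \in N'$ is congruent to some $t^a f$ modulo $N + \ft^{\succ a} M$. Then $f \in \lc_a(N') = \lc_a(N)$, and so $f' \in N + \ft^{\succ a} M$. This contradicts the choice of $a$.
\end{proof}

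In what follows, sheaves are taken in the \'etale topology. Stalks of structure sheaves at geometric points are therefore strict henselizations. They are noetherian local rings.

\begin{defn}
\label{def:chart}
A \emph{tree chart} of an $\FI$-space $X$ consists of integers $s,c$, a noetherian $K$-algebra $K'$, and the following data for each tree $T$, of width $n$ say:
\begin{itemize}
\item a locally closed subscheme $U_T \subseteq \Spec P_T$;
\item a morphism $\xi_T \colon U_T \to X_n$;
\item locally principal ideals $\ft_e \subseteq \xi_T^{-1} \Oc_{X_n}$, one for each $e \in E(T)$.
\end{itemize}
We require:
\begin{itemize}
\item[(T1)] If $T = T'|_\eps$, then $\Spec P_{T'} \to \Spec P_T$ restricts to a map $\rho_\eps \colon U_{T'} \to U_T$, and $p_\eps \circ \xi_{T'} \cong \xi_T \circ \rho_\eps$, compatibly with composition.
\item[(T2)] In this situation, the image of $\rho_\eps^{-1} \ft_e$ generates the ideal $\prod_{f \in \eps[e]} \ft_f$.
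\item[(T3)] If $u$ is a geometric point of $U_T$ and $x = \xi_T(u)$, then $\Oc_{X_n,x} \to \Oc_{U_T,u}$ factors through a flat homomorphism $\Oc_{X_n,x}/\sum_e \ft_{e,u} \to \Oc_{U_T,u}$.
\end{itemize}
A \emph{tree atlas} is a finite set of tree charts such that, for every $n$, the $\Sym(n)$-translates of the images of the maps $\xi_T$ cover $X_n$.
\end{defn}

\begin{thm}
\label{thm:criterion}
If an $\FI$-space $X$ has a tree atlas, then every finitely generated module $\M$ over $X$ is noetherian.
\end{thm}

\begin{proof}
Let $\M$ be generated in widths at most $d$. Fix one chart. We will attach a tree submodule to each submodule of $\M$.

\emph{Step 1: a presentation.} There are finitely many trees $T_0$ of widths $m \le d$. Each $U_{T_0}$ is noetherian and quasi-affine. So, for some $h$, we can choose global sections $g_{T_0,1},\ldots,g_{T_0,h}$ that generate $\xi_{T_0}^* \M_m$. For a tree $T$ of width $n$, define a $P_T$-linear map
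\[
\theta_T \colon F_T \to \Gamma(U_T, \xi_T^* \M_n)
\]
by sending $e_{\pi,j}$ to the image of $g_{T|_\pi,j}$. By (T1), these maps commute with all $\eps$. Every injection is a permutation followed by an increasing map. Hence the image of $\theta_T$ generates the sheaf $\xi_T^* \M_n$.

Every coherent subsheaf $\Lc \subseteq \xi_T^* \M_n$ is generated by those of its sections that lie in the image of $\theta_T$. Indeed, $U_T$ is closed in an open subscheme $V$ of $\Spec P_T$. The preimage of $\Lc$ in $\Oc_V \otimes F_T$ is coherent, and so it is the restriction of the sheaf associated to a submodule of $F_T$.

\emph{Step 2: leading coefficients.} Let $\Nb \subseteq \M$ be a submodule, and let $a$ be a weight on $T$. Form the ideals $\ft^a$ and $\ft^{\succ a}$ from the $\ft_e$, using the order of $E(T)$. Consider the subsheaf
\begin{equation}
\label{eq:colon}
\bigl( \xi_T^{-1} \Nb_n + \ft^{\succ a} \, \xi_T^{-1} \M_n \bigr) : \ft^a \ \subseteq \ \xi_T^{-1} \M_n .
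\end{equation}
Let $\Lc_{T,a}(\Nb) \subseteq \xi_T^* \M_n$ be the submodule generated by its image. \'Etale locally on $U_T$, the map $\xi_T$ factors through a scheme that is \'etale over $X_n$ and on which generators $t_e$ of the ideals $\ft_e$ are defined. There \eqref{eq:colon} is the inverse image of a coherent sheaf. Hence $\Lc_{T,a}(\Nb)$ is coherent. Put
\[
L_{T,a}(\Nb) = \theta_T^{-1} \, \Gamma \bigl( U_T, \Lc_{T,a}(\Nb) \bigr).
\]

We claim that $L(\Nb)$ is a tree submodule. Let $\eps \colon (T,a) \to (T',a')$ be a morphism, and let $f$ be a germ of \eqref{eq:colon}. Thus, in the stalk, $t^a f \in \Nb + \ft^{\succ a} \M$. Let $f'$ be the image of $f$ under the transition map of $\M$. By (T2), each $t^b$ pulls back to a generator of the ideal $(t^{\eps_* b})$. So \eqref{eq:lex} gives
\[
t^{\eps_* a} f' \in \Nb + \ft^{\succ \eps_* a} \M .
\]
As $a' - \eps_* a$ is non-negative, we may multiply by $t^{a' - \eps_* a}$. We obtain $t^{a'} f' \in \Nb + \ft^{\succ a'} \M$. Hence $\rho_\eps^* \Lc_{T,a}(\Nb)$ maps into $\Lc_{T',a'}(\Nb)$, which proves the claim.

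\emph{Step 3: conclusion.} Suppose $\Nb \subseteq \Nb'$ and $L(\Nb) = L(\Nb')$ for every chart of the atlas. By Step 1, $\Lc_{T,a}(\Nb) = \Lc_{T,a}(\Nb')$ for all $(T,a)$. Let $u$ be a geometric point of $U_T$ with image $x$, and put $\ft = \sum_e \ft_{e,u}$. The local homomorphism $\Oc_{X_n,x}/\ft \to \Oc_{U_T,u}$ is faithfully flat by (T3). The stalk of $\Lc_{T,a}(\Nb)$ at $u$ is the extension along this map of the submodule $\lc_a(\Nb_{n,x})/\ft \M_{n,x}$ of $\M_{n,x}/\ft \M_{n,x}$. It follows that $\lc_a(\Nb_{n,x}) = \lc_a(\Nb'_{n,x})$ for all $a$. Lemma~\ref{lem:lc} yields $\Nb_{n,x} = \Nb'_{n,x}$. Both sheaves are $\Sym(n)$-equivariant, and so $\Nb = \Nb'$.

An atlas has finitely many charts. Thus, Proposition~\ref{prop:acc} shows that the submodules of $\M$ satisfy the ascending chain condition.
\end{proof}

\begin{lem}
\label{lem:permanence}
If $X$ has a tree atlas, then so does every open subspace of $X$, and so does $X \times Z^\bullet$ for every scheme $Z$ of finite type over $K$.
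\end{lem}

\begin{proof}
For an open subspace, replace each $U_T$ by the preimage of the subspace. For the product, let $W$ be the disjoint union of the members of a finite affine open cover of $Z$, and embed $W$ in some $\AAA^{c'}$. Replace $c$ by $c+c'$ and $U_T$ by $U_T \times W^n$. The coordinates of the $i$-th factor $W$ are the new variables at the leaf $i$, and the new variables at the edges are set to zero. Pull back the ideals $\ft_e$. Conditions (T1) and (T2) are clear. Condition (T3) holds because flatness is stable under base change and $W^n \to Z^n$ is \'etale. This map is also surjective, so the new charts cover.
\end{proof}


\section{Stable Curves and Configuration Spaces}
\label{sec:curves}

We recall the local structure of the moduli stacks (see \cite{DM, Kn}). For a stable graph $\Gamma$, let $\Mc_\Gamma = \prod_v \Mc_{g_v,n_v}$ be the product of the stacks of smooth pointed curves attached to its vertices. Gluing defines a map $\Mc_\Gamma \to \Mbar_{g,m}$, whose image consists of the curves with dual graph $\Gamma$.

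\begin{itemize}
\item[(M1)] Let $x$ be the image of a geometric point of $\Mc_\Gamma$. At the node given by an edge $e$, the universal curve has an \'etale local equation $yz = t_e$ with $t_e \in \Oc_{\Mbar_{g,m},x}$. The ideal $(t_e)$ does not depend on any choices. The local ring of $\Mc_\Gamma$ at the given point is $\Oc_{\Mbar_{g,m},x}/\sum_e (t_e)$.

\item[(M2)] Suppose that forgetting marked points contracts a chain of rational curves with nodes $e_1,\ldots,e_k$, together with any trees hanging from it, to a node $e$. Then $t_e$ pulls back to a unit times $t_{e_1} \cdots t_{e_k}$.
\end{itemize}

To see (M2), one may work over $\Z$ and forget a single point, so that $k \le 2$. If $k=1$, the two families are isomorphic near the node. If $k=2$, use that $\Mbar_{g,m+1}$ is the universal curve over $\Mbar_{g,m}$. The point in question is then the node $e$ itself. There $t_e = yz$, and $y=0$ and $z=0$ are the two boundary branches that belong to $e_1$ and $e_2$.

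\begin{prop}
\label{prop:curves}
The $\FI$-space $\Mbar_{g,r+\bullet}$ has a tree atlas.
\end{prop}

\begin{proof}
We construct one chart for each of the finitely many stable graphs $\Gamma_0$ of genus $g$ with $r$ legs. Orient the edges of $\Gamma_0$, and take one special leaf for each leg and for each edge. Choose an \'etale surjection $\Spec K' \to \Mc_{\Gamma_0}$. Over $K'$ we have a disjoint union $C$ of smooth curves. It carries one section for each leg, and two sections, a tail and a head, for each edge. Let $C^\circ$ be the complement of these sections. Let $W$ be the disjoint union of the members of a finite affine open cover of $C^\circ$, embedded in some $\AAA^c_{K'}$ with $c \ge 1$.

For a tree $T$, let $U_T$ be the $K'$-scheme that parametrizes the following data:
\begin{itemize}
\item a point of $W$ for each edge at the root whose branch contains no special leaf, such that the images of these points in $C^\circ$ are distinct;
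\item a point of $\AAA^1$ for each edge leaving an inner vertex, such that edges leaving the same vertex get distinct points.
\end{itemize}
Setting all unused variables to zero makes $U_T$ a locally closed subscheme of $\Spec P_T$.

These data determine a stable curve as follows. Take $C$ and one copy of $\PP^1$ for each inner vertex. Every edge $e$ of $T$ has a \emph{starting point} on these curves. For the edges listed above it is the given point. For an edge at the root whose branch contains a special leaf, it is the section of the corresponding leg, or the tail of the corresponding edge, of $\Gamma_0$. Now proceed according to where $e$ ends:
\begin{itemize}
\item at an inner vertex: glue the starting point to the point $\infty$ on the line of this vertex;
\item at an ordinary leaf or at the special leaf of a leg: mark the starting point accordingly;
\item at the special leaf of an edge of $\Gamma_0$: glue the starting point to the head of that edge.
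\end{itemize}
The resulting curve is stable because inner vertices have at least two children. This defines $\xi_T$. Each node comes from a unique edge $e$ of $T$. For these edges put $\ft_e = (t_e)$. If $e$ gives a marked point, put $\ft_e = 0$.

Forgetting the points outside the image of $\eps$ contracts exactly the lines of the vertices that are deleted or suppressed in passing to $T|_\eps$. On the remaining components, the starting point of an edge $e$ of $T|_\eps$ is the starting point of $\eps(e)$. This gives (T1). If $e$ gives a node, then (T2) is (M2). If $e$ gives a marked point, then so does the last edge of $\eps[e]$, and both ideals in (T2) are zero.

The dual graph $\Gamma$ of the constructed curve is locally constant on $U_T$. Where it equals $\Gamma$, the map $\xi_T$ factors through $\Mc_\Gamma$. This map to $\Mc_\Gamma$ is smooth and surjective. Indeed, $\Spec K' \to \Mc_{\Gamma_0}$ and $W \to C^\circ$ are \'etale surjections, and the space of $k \ge 2$ distinct points of $\AAA^1$ is a torsor over $\Mc_{0,k+1}$ under the affine group. Now (T3) follows from (M1).

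Finally, consider a stable curve with $r+n$ marked points, and let $\Gamma_0$ be the dual graph of its image in $\Mbar_{g,r}$. Each connected component of the contracted locus is a tree of rational curves. It lies over an unmarked smooth point, a marked point, or a node. In the last case, root it on the side of the tail. Order the children of all vertices arbitrarily. After renumbering the last $n$ points, the curve lies in the image of some $\xi_T$. So the charts form an atlas.
\end{proof}

\begin{prop}
\label{prop:FM}
The $\FI$-space $Y[\bullet]$ has a tree atlas.
\end{prop}

\begin{proof}
We use the following facts from \cite{FM}. The variety $Y[n]$ is smooth. It contains smooth divisors $D(S)$, for $S \subseteq [n]$ with $|S| \ge 2$, that meet transversally. The scheme-theoretic preimage of the diagonal $\Delta_S \subseteq Y^n$ is $\sum_{S' \supseteq S} D(S')$. The strata defined by these divisors correspond to nested families of subsets, that is, up to renumbering, to trees without special leaves. An inner vertex $v$ stands for the set $S_v$ of leaves descending from it. A point of the stratum consists of distinct points of $Y$, one for each edge at the root, and of one screen for each inner vertex $v$. The screen is a configuration of distinct vectors, indexed by the edges leaving $v$, in the tangent space at the point of $Y$ that belongs to the branch of $v$. It is taken up to translation and scaling. The forgetful maps restrict screens.

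Let $W$ be the disjoint union of finitely many affine open sets that cover $Y$ and on which the tangent bundle is trivialized. Take $s = 0$ and $K' = K$. Let $U_T$ parametrize a point of $W$ for each edge at the root, with distinct images in $Y$, and a point of $\AAA^{\dim Y}$ for every other edge, distinct for edges leaving the same vertex. Then $U_T$ maps smoothly onto the stratum of $T$, and (T1) holds. Let $\ft_e$ be the ideal of $D(S_v)$ if $e$ ends at an inner vertex $v$, and let $\ft_e = 0$ if $e$ ends at a leaf. Then (T3) holds too.

Pull back the formula for the preimage of $\Delta_S$ along $p_\eps$. Descending induction on $|S|$ gives
\[
p_\eps^* D(S) = \sum_{S' \colon \eps^{-1}(S') = S} D(S').
\]
Suppose that an edge $e$ of $T|_\eps$ ends at the inner vertex with leaf set $S$. The divisors in this sum that meet the stratum of $T$ are those attached to the edges of $\eps[e]$. This proves (T2) for $e$. For an edge ending at a leaf, both ideals in (T2) are zero.
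\end{proof}

We arrive at the basis theorem.

\begin{thm}
\label{thm:main}
Let $X$ be one of the following $\FI$-spaces:
\begin{enumerate}
\item $\Mbar_{g,r+\bullet}$ over a noetherian ring $K$, where $2g-2+r>0$;
\item $Y[\bullet]$, where $Y$ is a smooth variety of positive dimension over an algebraically closed field $K$.
\end{enumerate}
Let $Z$ be a scheme of finite type over $K$. Then every finitely generated module over $X \times Z^\bullet$, or over an open subspace of it, is noetherian.
\end{thm}

\begin{proof}
Combine Propositions~\ref{prop:curves} and \ref{prop:FM} with Lemma~\ref{lem:permanence} and Theorem~\ref{thm:criterion}.
\end{proof}

\begin{rem}
The constant $\FI$-space $\Spec K$ has a tree atlas with $U_T = \Spec K$ and $\ft_e = 0$. Taking its product with $(\AAA^c)^\bullet$ shows that Theorem~\ref{thm:criterion} contains \cite[Theorem 6.15(ii)]{NR}.
\end{rem}

A coherent sheaf $\Ec$ on $X_d$ defines a finitely generated module $\Ind(\Ec)$ with $\Ind(\Ec)_n = \bigoplus_{\eps \colon [d] \to [n]} p_\eps^* \Ec$. For locally free $\Ec$, these modules take the place of the free modules $\Fb^d$.

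\begin{cor}
\label{cor:main}
Let $X$ be any of the spaces in Theorem~\ref{thm:main}.
\begin{enumerate}
\item For every closed subspace $V$ of $X$ there is an integer $d$ such that, as closed substacks of $X_n$,
\[
V_n = \bigcap_{\eps \colon [d] \to [n]} p_\eps^{-1} (V_d) \quad \text{for all } n \ge d.
\]
\item Suppose that each coherent sheaf on each $X_n$ is a quotient of a vector bundle, as is the case for quasi-projective schemes. Then every finitely generated module $\M$ has a resolution by finite direct sums of modules $\Ind(\Ec)$ with $\Ec$ locally free. In particular, for each $p$, the $p$-th syzygies of all the sheaves $\M_n$ are generated by syzygies that involve a bounded number of points.
\end{enumerate}
\end{cor}

\begin{proof}
The ideal of $V$ is generated in widths at most some $d$. If $m \le d \le n$, then each injection $[m] \to [n]$ factors through $[d]$. This proves the first claim. For the second, write the sheaves $\M_m$ in the generating widths as quotients of vector bundles $\Ec_m$. Then $\bigoplus_m \Ind(\Ec_m) \to \M$ is surjective. Its kernel is finitely generated by Theorem~\ref{thm:main}, and we repeat the construction.
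\end{proof}


\section{Tensor Products}
\label{sec:tensor}

In this section $K$ is a field. We show that noetherianity is not preserved by tensor products even if one assumes it for all finitely generated modules over both factors.

Identify $\Mbar_{0,4}$ with $\PP^1$ by means of the cross-ratio $\lambda$. Let $B$ be the complement of the divisor $\lambda^2 - \lambda + 1 = 0$. This is an affine open set. It is stable under $\Sym(4)$ and contains the boundary points $0, 1, \infty$. Let $X_n \subseteq \Mbar_{0,3+n}$ be the open set of curves all of whose four-pointed stabilizations lie in $B$. These sets form an open subspace $X$ of $\Mbar_{0,3+\bullet}$. Put $\Ab_n = \Gamma(X_n, \Oc_{X_n})$.

\begin{thm}
\label{thm:tensor-FI}
The $\FI$-algebra $\Ab$ is finitely generated, each $\Ab_n$ is a smooth domain of dimension $n$, and every finitely generated $\Ab$-module is noetherian. The algebra $\Ab \otimes_K \Ab$ is not noetherian.
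\end{thm}

\begin{proof}
The cross-ratios embed $\Mbar_{0,3+n}$ as a closed subscheme of a product of projective lines (see \cite{GHP}). Hence $X_n$ is closed in a product of copies of $B$. So $X_n$ is affine, and $\Ab$ is generated in widths at most four. Its finitely generated modules are noetherian by Theorem~\ref{thm:main}.

A total order on $[n]$ determines a stable curve that is a chain of $n+1$ lines. The first line carries the first two of the three fixed points. The other lines carry one point of $[n]$ each, in the given order. The last line also carries the third fixed point. All four-pointed stabilizations of this curve are singular, so it is a point of $X_n$. In particular, $X_n$ is a non-empty open subset of the smooth irreducible variety $\Mbar_{0,3+n}$.

Distinct orders give distinct $K$-points, and forgetting points restricts the order. Therefore $\Ab \otimes_K \Ab$ maps onto the $\FI$-algebra of $K$-valued functions on pairs of total orders. Up to isomorphism, a pair of total orders on a finite set is a permutation, and restriction is pattern containment. There is an infinite sequence $\sigma_1, \sigma_2, \ldots$ of permutations none of which contains another (see, e.g., \cite{SB}). The functions supported on the pairs that contain one of $\sigma_1,\ldots,\sigma_l$ form an ideal, and these ideals increase strictly with $l$.
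\end{proof}

For $\OI$-algebras there is a graded example. Let $\Db$ be the subalgebra of $\Xb^1 \otimes_K \Xb^1$ given by
\[
\Db_n = K[\, y_i z_j : 1 \le i \le j \le n \,].
\]
It is a finitely generated $\OI$-algebra of toric domains, and it is standard graded if the generators have degree one.

\begin{thm}
\label{thm:tensor-OI}
Every finitely generated $\Db$-module is noetherian, but $\Db \otimes_K \Db$ is not a noetherian algebra.
\end{thm}

\begin{proof}
Define the \emph{heights} of a monomial $w = y^u z^v$ of width $n$ by $h_k(w) = \sum_{i \le k} (u_i - v_i)$. Then $w$ lies in $\Db_n$ if and only if all heights are non-negative and $h_n(w) = 0$. Let $w \in \Db_m$ and $w' \in \Db_n$ be monomials, and let $\eps \colon [m] \to [n]$ be increasing. It follows that $\eps(w)$ divides $w'$ in $\Db_n$ if and only if it divides $w'$ in the polynomial ring and
\begin{equation}
\label{eq:heights}
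h_k(w) \le h_l(w') \quad \text{whenever } k<m \text{ and } \eps(k) \le l < \eps(k+1).
\end{equation}

Take $s=1$, and let $T_n$ be the following tree. The root has a single child $v_1$. For $k \in [n]$, the children of $v_k$ are the leaf $k$ and $v_{k+1}$. The vertex $v_{n+1}$ is the special leaf. Then $T_n|_\eps = T_m$ for every increasing $\eps \colon [m] \to [n]$. Given a monomial $y^u z^v e_\pi$ of $\Fb^d_n$, assign the weight $h_k(y^u z^v)$ to the edge $v_k v_{k+1}$, and weight zero to all other edges. Label the leaf $k$ by the exponents of $y_k$ and $z_k$ and by the information whether $k$ is in the image of $\pi$. Give all edges the same label. A morphism of these weighted trees satisfies \eqref{eq:heights}. Thus, Proposition~\ref{prop:wqo} shows that the monomials of $\Fb^d$ are well-quasi-ordered by divisibility up to increasing maps. The leading term argument in the proof of Proposition~\ref{prop:acc} now shows that $\Fb^d$ is noetherian. Hence so is every finitely generated $\Db$-module.

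For the second claim, let $g_k$ be the element $y_k z_{k+1}$ of the first factor of $\Db \otimes_K \Db$ if $k$ is odd, and of the second factor if $k$ is even. For $n \ge 3$, consider the monomial of width $n$
\[
w_n = g_1^2 \, g_2 \cdots g_{n-2} \, g_{n-1}^2 .
\]
It has one height function for each factor. Neither of them is positive at two consecutive indices, and the value $2$ occurs only at the indices $1$ and $n-1$. Suppose that $\eps(w_m)$ divides $w_n$. Then \eqref{eq:heights} forces $\eps(k+1) = \eps(k)+1$ for all $k<m$, as well as $\eps(1) = 1$ and $\eps(m-1) = n-1$. Hence $m = n$. Therefore, the ideal generated by all $w_n$ is not finitely generated.
\end{proof}


\end{document}
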